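\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cex}{Counterexample}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hk}{\widehat K}
\newcommand{\hD}{\widehat D}
\newcommand{\he}{\hat e}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T_h}
\newcommand{\He}{\mathcal H_h}

\keywords{Isogeometric Analysis, Extraordinary Vertices, D-patches, Singular Parametrizations, Biharmonic Equation}
\subjclass{65N15, 65N30, 65D07, 41A25}
\title[Bicubic splines on degenerate patches]{The approximation order of bicubic splines on degenerate patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the approximation order of the $C^1$ bicubic splines whose parametrization is singular at the extraordinary vertices of a quadrilateral partition (\emph{D-patches}). Under uniform refinement, and for functions in $H^4$, the order is optimal in $L^2$ and $H^1$. In $H^2$, however, it is exactly $3/2$ for every function whose Hessian is nonzero at an extraordinary vertex, so that the Galerkin method for plates is not optimal. We also show that the full spline space is not contained in $H^2$. A grading of the knots restores the optimal order for smooth functions.
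\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the $C^1$ bicubic splines that are obtained, on an unstructured quadrilateral partition of a domain $\Omega\subset\R^2$, by letting the parametrization degenerate at some vertices. For a space $V_h$ of mapped bicubic splines of mesh size $h$, one expects the estimate
\begin{equation}\label{low}
\inf_{\phi\in V_h}\big(\|u-\phi\|_{0}+h\|u-\phi\|_{1}\big)\le Ch^4\|u\|_{4},
\end{equation}
which governs second order problems, and the estimate
\begin{equation}\label{high}
\inf_{\phi\in V_h}\|u-\phi\|_{2}\le Ch^2\|u\|_{4},
\end{equation}
which governs plates. Here $\|\cdot\|_m$ is the norm of $H^m(\Omega)$. Both are classical on one patch with a regular parametrization \cite{BBCHS}. Our purpose is to decide whether they hold in the presence of \emph{extraordinary vertices}, that is, interior vertices at which the number of patches is not four.

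Around such a vertex, regular patches cannot be joined with matching parametric derivatives. Reif \cite{R} showed that singular patches can, and that the result is a smooth and refinable space provided that the singularity is of the following kind.

\begin{defi}\label{def:D}
A bicubic map $F(s,t)=\sum_{i,j=0}^3A_{ij}s^it^j$ is a \emph{D-patch} at $(0,0)$ if $A_{20}$ and $A_{02}$ are linearly independent and
\begin{equation}\label{D}
A_{10}=A_{01}=A_{11}=0,\quad A_{21}=\alpha A_{20}+\beta A_{02},\quad A_{12}=\gamma A_{20}+\delta A_{02},
\end{equation}
for some $\alpha,\delta\in\R$ and $\beta,\gamma>0$.
\end{defi}

D-patches were brought into isogeometric analysis by Nguyen and Peters \cite{NP} and by Toshniwal, Speleers and Hughes \cite{TSH}. They are the basis of the analysis-suitable unstructured T-splines of \cite{C,WL}, which have been applied to shells and to automotive parts. The evidence for their accuracy is numerical. The rates in \cite{TSH} are optimal for second order problems and nearly optimal for fourth order ones (see the account in \cite{W}), while \cite{WL} reports optimal rates for both. In \cite[Section 1.2]{TT}, $H^2$ regularity and optimal convergence for fourth order problems are listed among the properties of these spaces. As far as we know, neither \eqref{low} nor \eqref{high} has been proved or disproved.

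Rigorous results are available for other constructions. For regular patches joined with geometric continuity we refer to \cite{CST,HTT}, and for a patch with a collapsed edge to \cite{T1}. For subdivision surfaces, upper bounds are given in \cite{Ar} and lower bounds in \cite{T2}. The latter work deals with self-similar rings of regular elements. A D-patch does not have this structure. Its Jacobian behaves like $(s+t^2)(t+s^2)$, so the rescaled rings around the vertex degenerate \emph{along the edges} that leave it.

Our first result is that \eqref{low} is true. The second is that \eqref{high} is false on every D-patch geometry: the error in $H^2$ is of exact order $h^{3/2}$ for every $u\in H^4(\Omega)$ whose Hessian is nonzero at some extraordinary vertex. For such a solution of the clamped plate problem, the Galerkin method loses half an order in the energy norm and at least one order in $L^2$. There is also a loss in $W^{1,q}$ for $q>3$. Both losses can be removed by grading the knots, with no change in the geometry or in the number of unknowns. The orders are collected in the following table.
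\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $L^2$ & $H^1$ & $H^2$ & $W^{1,q}$, $3<q\le\infty$\\ \hline
regular patch & $4$ & $3$ & $2$ & $3$\\ \hline
D-patches, uniform knots & $4$ & $3$ & $3/2$ & $2+3/q$\\ \hline
D-patches, graded knots & $4$ & $3$ & $2$ & $3$\\ \hline
\end{tabular}
\end{center}
The first row is classical. The other two are proved below, the last row and the last column for smooth $u$.

We also find that the conditions \eqref{D} do not make the splines $H^2$-conforming, and we identify the two further linear conditions per corner that do. For the curvature of degenerate patches see \cite{R,BR}, and for the $H^2$ regularity of singular parametrizations see \cite{TJ}.

Throughout, the geometry is kept fixed under refinement, as it is in the nested constructions. Variants that rebuild the parametrization on each level are not covered. In the upper bounds we subtract a polynomial in the physical variables and keep the degenerate Jacobian inside the integrals, a technique used for degenerate quadrilaterals in \cite{AD,AM}. Here it has to be combined with a quasi-interpolant that is exact to high order at the edges, and with a cut-off on a disc of radius $h^{3/2}$, much larger than the cells at the vertex.

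The plan of the paper is the following. Section \ref{s:geo} describes the geometry near an extraordinary vertex. In Section \ref{s:spaces} we define the spaces and study their regularity, and in Section \ref{s:qi} we introduce two quasi-interpolants. Their errors are bounded in Section \ref{s:err}. The last section contains the main theorems and the counterexamples.

\section{The geometry near an extraordinary vertex}\label{s:geo}

Let $\hk=[0,1]^2$, with points $\xi=(s,t)$. We assume that $\Omega$ is a bounded Lipschitz domain whose closure is the union of finitely many \emph{patches} $K=F_K(\hk)$, where each $F_K$ is an injective bicubic polynomial map. Two different patches are disjoint, or meet in a vertex or in a whole edge. Thus each polynomial piece of a spline geometry counts as a patch. We freely compose $F_K$ with symmetries of the square.

Suppose that $K$ and $K'$ share an edge, given by $s=0$ in both, and that a number $c>0$ is attached to it. We say that a family of functions $f_K$ on $\hk$ \emph{matches to order $k$} across this edge if
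\begin{equation}\label{match}
\partial_s^jf_K(0,t)=(-c)^j\,\partial_s^jf_{K'}(0,t),\qquad 0\le j\le k,\quad 0\le t\le1 .
\end{equation}
The geometry is subject to two conditions.

\smallskip\noindent
Condition (G1): for suitable numbers $c$, fixed from now on, the maps $F_K$ match to order one across every interior edge.

\smallskip\noindent
Condition (G2): $F_K$ is a D-patch at each corner that is mapped to an extraordinary vertex, and $\det DF_K\ne0$ at all other points of $\hk$.
\smallskip

Near such a \emph{singular corner} we place the corner at the origin and write $F=F_K$, $v=F(0)$, $J=|\det DF|$ and
$$\sigma=s+t^2,\qquad \tau=t+s^2 .$$
Definition \ref{def:D} is symmetric in $s$ and $t$, so it is usually enough to consider $s\le t$.

The norm and seminorm of $W^{m,q}(\Omega)$ are $\|\cdot\|_{m,q}$ and $|\cdot|_{m,q}$, and $q$ is omitted if $q=2$. Derivatives of order $j$ are denoted by $D^j$ in the physical variable $x$ and by $\hD^j$ in $\xi$. We write $a\lesssim b$ or $a=O(b)$ for a bound with a constant that does not depend on the mesh size or on the point, and $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on the geometry and on the exponents $q$, $\kappa$, $\theta$ used below. Notice that
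\begin{equation}\label{st}
\min\{\sigma,\tau\}\ge|\xi|^2,\qquad\text{and}\qquad \sigma\lesssim\tau\sim t\sim|\xi|\quad\text{if } s\le t .
\end{equation}

\begin{lemma}\label{l:geo}
There is $0<r<1/4$ such that, on $[0,2r]^2$,
\begin{gather}
F_s=2sA_{20}+t^2A_{12}+O(\sigma|\xi|),\qquad F_t=2tA_{02}+s^2A_{21}+O(\tau|\xi|),\label{exp}\\
|F-v|\sim|\xi|^2,\qquad |F_s|\sim\sigma,\qquad |F_t|\sim\tau,\qquad J\sim\sigma\tau\gtrsim|\xi|^3 .\label{sizes}
\end{gather}
\end{lemma}

\begin{proof}
The terms omitted from $F_s$ are $O(t^3+s|\xi|)$, and similarly for $F_t$. This is \eqref{exp}. The first relation in \eqref{sizes} follows from $F-v=s^2A_{20}+t^2A_{02}+O(|\xi|^3)$. In the basis $A_{20},A_{02}$, the determinant of $(F_s,F_t)$ is
$$(2s+\gamma t^2)(2t+\beta s^2)-\alpha\delta s^2t^2+O(\sigma\tau|\xi|).$$
Since $\beta,\gamma>0$ and $s^2t^2\le\sigma\tau|\xi|^2$, we get $J\sim\sigma\tau$ for small $r$. Finally $|F_s|\lesssim\sigma$ and $|F_t|\lesssim\tau$ by \eqref{exp}, and the reverse bounds follow from $J\le|F_s||F_t|$.
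\end{proof}

We take $r$ so small that $F([0,2r]^2)$ lies in a disc contained in $\Omega$, and we call $[0,r]^2$ the \emph{corner square}. The next lemma relates the two kinds of derivatives. Physical derivatives are evaluated at $F(\xi)$.

\begin{lemma}\label{l:chain}
Let $G_s,G_t$ be the basis dual to $F_s,F_t$, and let $\he=e\circ F$. On $[0,2r]^2\setminus\{0\}$ we have $|G_s|\sim1/\sigma$, $|G_t|\sim1/\tau$ and
\begin{equation}\label{hess}
\nabla e=\he_sG_s+\he_tG_t,\qquad D^2e=\sum_{a,b\in\{s,t\}}(\he_{ab}-\nabla e\cdot F_{ab})\,G_a\otimes G_b .
\end{equation}
Moreover, for each fixed $k\ge0$,
\begin{equation}\label{pull}
|\hD^k\he|\lesssim\sum_{j=0}^k|\xi|^{2j-k}|D^je| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|G_s|=|F_t|/J$ and $|G_t|=|F_s|/J$. The identities \eqref{hess} restate $\he_a=\nabla e\cdot F_a$ and $\he_{ab}=D^2e(F_a,F_b)+\nabla e\cdot F_{ab}$. A derivative of order $k$ of $\he$ is a sum of terms in which $D^je$ acts on $j$ derivatives of $F$ whose orders add up to $k$. As $|\hD^iF|\lesssim|\xi|^{2-i}$ for $i\ge1$, \eqref{pull} follows.
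\end{proof}

\begin{lemma}\label{l:dir}
Let $v$ be an extraordinary vertex and $M\neq0$ a symmetric bilinear form on $\R^2$. Then there is a patch at $v$ for which, possibly after exchanging $s$ and $t$, $M(A_{20},A_{20})\ne0$.
\end{lemma}

\begin{proof}
Since $\lambda^{-2}(F(\lambda\xi)-v)\to s^2A_{20}+t^2A_{02}$ as $\lambda\to0$, the edges of a patch leave $v$ in the directions $A_{20}$, $A_{02}$, and its interior angle at $v$ lies in $(0,\pi)$. These angles add up to $2\pi$. Hence the $\nu$ edges at $v$ have $\nu\ge3$ different directions. If $\nu=3$ no two of them are opposite, and if $\nu\ge5$ they cannot lie on two lines. In both cases they span at least three lines, whereas a nonzero quadratic form vanishes on at most two.
\end{proof}

\section{The spline spaces and their regularity}\label{s:spaces}

Let $h=1/n$ and $\kappa\ge1$. We always assume that $h$ is sufficiently small. In both directions of every patch we use the knots
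\begin{equation}\label{knots}
z_i=\tfrac12(2i/n)^\kappa,\qquad z_{n-i}=1-z_i,\qquad 0\le i\le n/2 .
\end{equation}
They divide $\hk$ into $n^2$ \emph{cells}. Uniform refinement is the case $\kappa=1$.

\begin{defi}
For a function $\phi$ on $\Omega$ write $f_K=\phi\circ F_K$.
\begin{enumerate}
\item $V_h^+$ consists of the $\phi$ for which every $f_K$ is bicubic on each cell. No continuity is required, and seminorms are taken cell by cell.
\item The \emph{D-patch space} $V_h$ consists of the $\phi\in V_h^+$ for which the $f_K$ are $C^1$, match to order one, and satisfy the following at each singular corner: the coefficients $a_{ij}$ of $f_K=\sum a_{ij}s^it^j$ on the corner cell obey \eqref{D}, with the same $\alpha,\beta,\gamma,\delta$ as $F_K$.
\item $V_h^-$ consists of the $\phi\in V_h^+$ for which the $f_K$ are $C^2$ and match to order one, and which are affine functions of $x$ in a neighborhood of each extraordinary vertex.
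\end{enumerate}
\end{defi}

Clearly $V_h^-\subset V_h\subset V_h^+$. By (G1) and (G2), the functions of $V_h$ are $C^1$ away from the extraordinary vertices, and $V_h^-\subset W^{2,\infty}(\Omega)$. The spaces of \cite{R} are of the form $V_h$. Later constructions split the corner cells or ask for more smoothness elsewhere. For this reason we prove the upper bounds for $V_h^-$ and the lower bounds for $V_h^+$ (see also Remark \ref{r:C2}).

The functions of $V_h$ with finite bending energy are characterized as follows.

\begin{theorem}\label{t:H2}
Let $\phi\in V_h$. At a singular corner define $p\in\R^2$ by $p\cdot A_{20}=a_{20}$ and $p\cdot A_{02}=a_{02}$, and put $b_{ij}=a_{ij}-p\cdot A_{ij}$. Then $\phi\in W^{2,q}(\Omega)$ for all $1\le q<2$, while $\phi\in H^2(\Omega)$ if and only if
\begin{equation}\label{crit}
2b_{13}=3\delta\, b_{03}\quad\text{and}\quad 2b_{31}=3\alpha\, b_{30}
\end{equation}
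at every singular corner.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $\phi$. After an affine change of $x$ we have $v=0$, $A_{20}=(1,0)$ and $A_{02}=(0,1)$. Subtract $a_{00}+p\cdot x$ from $\phi$. By \eqref{D}, on the corner cell
$$f=\phi\circ F=b_{30}s^3+b_{03}t^3+\sum_{i+j\ge4,\ i,j\le3}b_{ij}s^it^j .$$
Consider $s\le t$. There
$$f_s=b_{13}t^3+O(\sigma^2),\quad f_t=3b_{03}t^2+O(\sigma t),\quad f_{ss}=O(\sigma),\quad f_{st},f_{tt}=O(t),$$
so $\nabla\phi=O(t)$ by \eqref{hess}. Writing $F=(X,Y)$, we get from \eqref{exp} that $Y_t=2t+O(t^2)$ and $Y_s=\delta t^2+O(\sigma t)$. Therefore, with $\mu=2b_{13}-3\delta b_{03}$,
$$\partial_{x_1}\phi=\frac{f_sY_t-f_tY_s}{J}=\frac{\mu t^4+O(\sigma^2t)}{J}=\frac{\mu t^4}{J}+O(\sigma).$$
As $F_{ss}=(2,0)+O(t)$, we have $f_{ss}-\nabla\phi\cdot F_{ss}=-2\mu t^4/J+O(\sigma)$. The other coefficients in \eqref{hess} are $O(t)$. Hence
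$$D^2\phi=-\frac{2\mu t^4}{J}\,G_s\otimes G_s+O(1/\sigma).$$
The remainder is square integrable for the measure $J\,d\xi\sim\sigma t\,ds\,dt$. The first term has size $|\mu|t^3/\sigma^3$, and for $q\ge1$ and small $t$,
$$\int_0^t\Big(\frac{t^3}{\sigma^3}\Big)^q\sigma t\,ds\sim t^{5-3q}.$$
This is integrable at $t=0$ exactly when $q<2$. So $D^2\phi$ is in $L^q$ for $q<2$ on this half of the cell, and it is in $L^2$ if and only if $\mu=0$. The other half gives the second condition in \eqref{crit}. Finally $\nabla\phi$ is bounded, and it is continuous away from finitely many points, so the cellwise Hessian is the distributional one.
\end{proof}

\section{Two quasi-interpolants}\label{s:qi}

Let $B_0,\dots,B_{n+2}$ be the $C^2$ cubic B-splines with the knots \eqref{knots}, the end knots being fourfold. Every cubic polynomial $P$ has an expansion $P=\sum\lambda_i(P)B_i$, and $|\lambda_i(P)|\le C\max_{\operatorname{supp}B_i}|P|$ with an absolute constant \cite{dB}. We consider operators
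$$\pi f=\sum_i\lambda_i(P_if)B_i$$
with two choices of the cubics $P_if$.
\begin{itemize}
\item For $\pi^T$, $P_if$ is the Taylor polynomial of $f$ at $0$ if $i\le3$, at $1$ if $i\ge n-1$, and at the midpoint of $\operatorname{supp}B_i$ otherwise. This is a quasi-interpolant of de Boor and Fix \cite{dBF}.
\item For $\pi^H$, $P_if$ interpolates $f$ and $f'$ at the ends of $[0,z_1]$ if $i\le3$, of $[z_{n-1},1]$ if $i\ge n-1$, and of $\operatorname{supp}B_i$ otherwise.
\end{itemize}
Both reproduce cubics and commute with the reflection $s\mapsto1-s$. Only $B_0,\dots,B_3$ are nonzero on $[0,z_1)$, so $\pi f=P_0f$ there. We put $\Pi^T=\pi^T\otimes\pi^T$ and $\Pi^H=\pi^H\otimes\pi^H$, and define operators on $\Omega$ by
$$(\T u)\circ F_K=\Pi^T(u\circ F_K),\qquad (\He u)\circ F_K=\Pi^H(u\circ F_K).$$
The first is more accurate near the edges, and the second needs fewer derivatives.

\begin{lemma}\label{l:member}
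If $u\in C^7(\overline\Omega)$ is affine near each extraordinary vertex, then $\T u\in V_h^-$. If $u\in C^2(\overline\Omega)$ is affine on the union of the mapped cells at each extraordinary vertex, then $\He u\in V_h^-$. In both cases each of the boundary conditions $u|_{\partial\Omega}=0$ and $(u,\nabla u)|_{\partial\Omega}=0$ is preserved.
\end{lemma}

\begin{proof}
By the chain rule, the functions $u\circ F_K$ match to order one. Since $\pi f=P_0f$ on the first interval,
\begin{equation}\label{trace}
\partial_s^j(\Pi f)(0,\cdot)=\pi\big[\partial_s^jf(0,\cdot)\big],
\end{equation}
for $j\le3$ if $\Pi=\Pi^T$ and for $j\le1$ if $\Pi=\Pi^H$. By symmetry the same holds on the other sides of $\hk$. Thus \eqref{match} and the boundary conditions are preserved. On a corner cell, $\Pi^Tf$ is the bicubic Taylor polynomial of $f$ at the corner, and $\Pi^Hf$ is the bicubic Hermite interpolant on the cell. Both reproduce $\ell\circ F_K$ if $\ell$ is affine.
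\end{proof}

The error of $\Pi^T$ is measured by the nondecreasing function
$$\omega(s)=\min\{s,\,hs^{1-1/\kappa}\}\le h .$$
For $s\le z_1$ let $I(s)=[0,s]$. For $s$ in any other knot interval, let $I(s)$ be the union of the supports of the four B-splines that are active on that interval. It follows from \eqref{knots} that neighboring intervals have comparable lengths, that $\omega(s)\sim s$ for $s\le z_1$, and that
\begin{equation}\label{stencil}
|I(s)|\lesssim\omega(s),\qquad 0\le s\le1 .
\end{equation}

\begin{lemma}\label{l:qi}
\begin{itemize}
\item[(a)] If $f\in C^7(\hk)$ and $k+l\le2$, then
\begin{multline*}
|\partial_s^k\partial_t^l(f-\Pi^Tf)(s,t)|\lesssim\omega(s)^{4-k}\sup|\partial_s^4\partial_t^lf|\\
+\omega(t)^{4-l}\sum_{j=k}^3\omega(s)^{j-k}\sup|\partial_s^j\partial_t^4f| ,
\end{multline*}
where the suprema are taken over $I(s)\times I(t)$.
\item[(b)] If $\kappa=1$, $f\in H^4(\hk)$ and $k\le2$, then on each cell $Q$
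$$\|\hD^k(f-\Pi^Hf)\|_{L^2(Q)}\lesssim h^{4-k}\|\hD^4f\|_{L^2(\widetilde Q)},$$
where $\widetilde Q$ is $Q$ together with the three surrounding layers of cells in $\hk$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a function $g$ of one variable and $k\le2$ we claim that
\begin{align*}
|(g-\pi^Tg)^{(k)}(s)|&\lesssim\omega(s)^{4-k}\sup_{I(s)}|g^{(4)}|,\\
|(\pi^Tg)^{(k)}(s)|&\lesssim\sum_{j=k}^3\omega(s)^{j-k}\sup_{I(s)}|g^{(j)}| .
\end{align*}
For $s\le z_1$ this is Taylor's formula at $0$. Otherwise, the bound for $\lambda_i$ and Markov's inequality for $B_i$ give
$$|(\pi^Tg)^{(k)}(s)|\lesssim\sum_{j=0}^3|I(s)|^{j-k}\sup_{I(s)}|g^{(j)}|.$$
Apply this to $g$ minus its Taylor polynomial at $s$, of degree $3$ for the first claim and of degree $k-1$ for the second, and use \eqref{stencil}. Now (a) follows from the identity $f-\Pi^Tf=(f-\pi^T_sf)+\pi^T_s(f-\pi^T_tf)$.

(b) On $Q$, the operator $\Pi^H$ uses only values of $f,f_s,f_t,f_{st}$ in $\widetilde Q$, and it reproduces cubics. Since $H^4\subset C^2$, the bound follows from the Bramble--Hilbert lemma and scaling.
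\end{proof}

\section{Treatment of the error}\label{s:err}

Fix a smooth function $\chi$ on $\R^2$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $u\in C^2(\overline\Omega)$ let $\ell_v$ be the affine Taylor polynomial of $u$ at the extraordinary vertex $v$. For small $\eps>0$ we set
$$u_\eps=u-\sum_v\chi\Big(\frac{x-v}{\eps}\Big)(u-\ell_v).$$
Then $u_\eps=\ell_v$ for $|x-v|\le\eps$, $u_\eps=u$ near $\partial\Omega$, and by Taylor's formula
\begin{equation}\label{cut}
|u-u_\eps|_{m,q}\lesssim\eps^{2-m+2/q}\|u\|_{C^2},\qquad m\le2,\quad 1\le q\le\infty .
\end{equation}
We begin with pointwise bounds for smooth functions.

\begin{lemma}\label{l:point}
Let $\|u\|_{C^7(\overline\Omega)}\le1$, $h^{2\kappa}\le\eps\le h$ and $e=u_\eps-\T u_\eps$.
\begin{itemize}
\item[(a)] Outside the images of the corner squares, $|D^me|\lesssim h^{4-m}$ for $m\le2$.
\item[(b)] At a point $F(s,t)$ with $s\le t\le r$, we have $e=0$ if $t\le c_0\sqrt\eps$, where $c_0>0$ is a constant. Otherwise $|e|\lesssim h^4$ and
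\begin{align}
|\nabla e|&\lesssim\frac{\omega(s)^3}{\sigma}+\frac{\omega(t)^3}{t},\label{p1}\\
|D^2e|&\lesssim\frac{\omega(s)^2}{\sigma^2}+\frac{\omega(t)^3}{t\sigma^2}+\frac{\omega(t)^2}{t^2}.\label{p2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the parametrization is uniformly regular, and $u_\eps=u$ on the image of $I(s)\times I(t)$. So Lemma \ref{l:qi}(a) applies directly.

For (b) put $g=u_\eps-\ell_v$ and $f=g\circ F$. As $\Pi^T$ reproduces $\ell_v\circ F$, we have $\he=f-\Pi^Tf$. On $F([0,2r]^2)$ the Leibniz rule gives $|D^jg|\lesssim|x-v|^{2-j}$ for $j\le7$, uniformly in $\eps$. Applying \eqref{pull} to $g$ and to $\nabla g$ we obtain
\begin{equation}\label{f1}
|\hD^kf|\lesssim|\xi|^{4-k}\quad(k\le7),\qquad |\hD^k(\nabla g\circ F)|\lesssim|\xi|^{2-k}\quad(k\le4).
\end{equation}
One derivative of $f$ satisfies a better bound. We have $|\partial_t^kF_s|\lesssim\sigma|\xi|^{-k}$ for $k\le 4$. Indeed, this is \eqref{sizes} for $k=0$, while for $k\ge1$ it follows from $|\partial_t^kF_s|\lesssim|\xi|^{2-k}$ and $|\xi|^2\le\sigma$ (for $k=1$ we use $A_{11}=0$). Since $f_s=(\nabla g\circ F)\cdot F_s$,
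\begin{equation}\label{f2}
|\partial_s\partial_t^4f|\lesssim\sigma|\xi|^{-2}.
\end{equation}

Now fix $s\le t\le r$ and let $\xi'=(s',t')$ be a point of $I(s)\times I(t)\subset[0,2r]^2$ in the support of $f$. By \eqref{stencil}, $s'\lesssim s$ and $|\xi'|\lesssim t$. Also $|\xi'|\gtrsim\sqrt\eps\ge h^\kappa$, because $g=0$ for $|x-v|\le\eps$. If $t\le c_0\sqrt\eps$ there is no such point, and $\he(s,t)=0$. In any case $|\xi'|\sim t$. Indeed $\omega(t)\le t(h^\kappa/t)^{1/\kappa}$, so $t'\ge t/2$ if $t/h^\kappa$ exceeds a suitable constant, and otherwise $t\lesssim h^\kappa\lesssim|\xi'|$.

Write $a=\omega(s)$ and $b=\omega(t)$, so that $a\le b\le t$ and $a\le\sigma$. Inserting \eqref{f1} in Lemma \ref{l:qi}(a) gives
$$|\he|\lesssim b^4,\quad |\he_t|\lesssim b^3,\quad |\he_{tt}|\lesssim b^2,\quad |\he_{st}|\lesssim\frac{b^3}{t},\quad |\he_{ss}|\lesssim a^2+\frac{b^4}{t^2}.$$
Using \eqref{f2} as well,
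$$|\he_s|\lesssim a^3+b^4\Big(\frac{\sigma}{t^2}+\frac{a}{t^2}+\frac{a^2}{t^3}\Big)\lesssim a^3+\frac{b^4\sigma}{t^2}.$$
By \eqref{hess} and \eqref{st},
$$|\nabla e|\lesssim\frac{|\he_s|}{\sigma}+\frac{|\he_t|}{t},\qquad
|D^2e|\lesssim\frac{|\he_{ss}|+|\he_{st}|+|\nabla e|}{\sigma^2}+\frac{|\he_{tt}|}{t^2}.$$
These bounds give \eqref{p1} and \eqref{p2}.
\end{proof}

\begin{lemma}\label{l:smooth}
Let $u\in C^7(\overline\Omega)$. Take $\eps=h^{3/2}$ if $\kappa=1$, and $\eps=h^2$ if $\kappa\ge3/2$. Then $\phi=\T u_\eps$ satisfies
$$\|u-\phi\|_0+h|u-\phi|_1\lesssim h^4\|u\|_{C^7},\qquad |u-\phi|_2\lesssim\eps\|u\|_{C^7}.$$
\end{lemma}

\begin{proof}
Let $\|u\|_{C^7}=1$. In view of \eqref{cut} and Lemma \ref{l:point}(a), it is enough to integrate the bounds of Lemma \ref{l:point}(b) against $J\sim\sigma t$ over
$$S=\{(s,t):\ 0\le s\le t,\ c_0\sqrt\eps\le t\le r\}.$$
The $L^2$ bound is immediate. The $H^1$ bound follows from $|\nabla e|\lesssim h^3/\sigma$ and $\int_{\hk}t\sigma^{-1}d\xi<\infty$. For the $H^2$ bound we treat the three terms of \eqref{p2} with
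$$\int_0^\infty\frac{t\,dt}{\sigma^3}=\frac1{4s^2},\qquad\int_0^\infty\frac{ds}{\sigma^3}=\frac1{2t^4},\qquad\int_0^t\sigma\,ds\lesssim t^2,$$
respectively. The third term contributes at most a multiple of $\int_0^1\omega(t)^4t^{-1}dt$, which is dominated by the first integral below. Hence
$$\int_S|D^2e|^2J\,d\xi\lesssim\int_0^1\frac{\omega(s)^4}{s^2}\,ds+\int_{c_0\sqrt\eps}^1\frac{\omega(t)^6}{t^5}\,dt .$$
If $\kappa=1$, then $\omega(s)=\min\{s,h\}$ and the right-hand side is $O(h^3+h^6\eps^{-2})=O(h^3)$. If $\kappa\ge3/2$, then $\omega(s)\le hs^{1/3}$ and it is $O(h^4+h^6\eps^{-1})=O(h^4)$. In both cases this is $O(\eps^2)$.
\end{proof}

To pass to $H^4$ we need to treat functions that are less smooth but flat at the vertices. Recall that $H^4(\Omega)$ is embedded in $W^{3,12}(\Omega)$ and in $C^{2,\theta}(\overline\Omega)$ for every $0<\theta<1$.

\begin{lemma}\label{l:flat}
Let $\kappa=1$, $3/4<\theta<1$ and $h^{3/2}\le\eps\le h$. Assume that $\|w\|_4\le1$ and that $w$, $\nabla w$ and $D^2w$ vanish at the extraordinary vertices. Then $\phi=\He w_\eps$ belongs to $V_h^-$ and
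$$|w-\phi|_m\lesssim\eps^{3+\theta-m}+h^{4-m}\quad(m=0,1),\qquad |w-\phi|_2\lesssim\eps^{1+\theta}+\frac{h^3}{\eps}.$$
\end{lemma}

\begin{proof}
The mapped cells at $v$ have diameter $O(h^2)$, so $w_\eps$ vanishes on them and Lemma \ref{l:member} applies. Near $v$ we have $|D^jw|\lesssim|x-v|^{2+\theta-j}$ for $j\le2$. Therefore $|w-w_\eps|_m\lesssim\eps^{3+\theta-m}$, and it remains to bound $e=w_\eps-\phi$.

Put $f=w_\eps\circ F$. We first prove that
\begin{equation}\label{weight}
\int_{[0,2r]^2}|\xi|^{-5}|\hD^4f|^2\,d\xi\lesssim1 .
\end{equation}
The Leibniz rule gives $|D^jw_\eps|\lesssim\sum_{i\le j}|x-v|^{i-j}|D^iw|$. Then, by \eqref{pull},
$$|\hD^4f|\lesssim\sum_{i=0}^4|\xi|^{2i-4}|D^iw|\lesssim|\xi|^{2\theta}+|\xi|^2|D^3w|+|\xi|^4|D^4w| .$$
The first term contributes $\int|\xi|^{4\theta-5}d\xi$, which is finite since $\theta>3/4$. The last contributes $\int|\xi|^3|D^4w|^2d\xi\lesssim|w|_4^2$, because $|\xi|^3\lesssim J$. For the middle one, H\"older's inequality gives
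$$\int\frac{|D^3w|^2}{|\xi|}\,d\xi\le\Big(\int|D^3w|^{12}J\,d\xi\Big)^{1/6}\Big(\int|\xi|^{-6/5}J^{-1/5}d\xi\Big)^{5/6},$$
and the last integrand is $O(|\xi|^{-9/5})$. This proves \eqref{weight}.

Let $\eta=\min\{\sigma,\tau\}$, so that $\eta\ge|\xi|^2$ and $J\sim\eta|\xi|$. From \eqref{hess} we have $|\nabla e|\lesssim\eta^{-1}|\hD\he|$ and $|D^2e|\lesssim\eta^{-2}|\hD^2\he|+\eta^{-3}|\hD\he|$. Hence
\begin{equation}\label{conv}
|\nabla e|^2J\lesssim\frac{|\hD\he|^2}{|\xi|},\qquad |D^2e|^2J\lesssim\frac{|\hD^2\he|^2}{|\xi|^{5}}+\frac{|\hD\he|^2}{|\xi|^{9}}.
\end{equation}
Let $Q$ be a cell that meets the corner square. If $f=0$ on $\widetilde Q$, then $\he=0$ on $Q$. Otherwise, since $h/\sqrt\eps\le h^{1/4}$ is small, all the values of $|\xi|$ on $\widetilde Q$ are comparable and are $\gtrsim\sqrt\eps$. So the weights in \eqref{conv} can be carried through Lemma \ref{l:qi}(b). We sum over $Q$, and use \eqref{weight} and $|\xi|^{-9}\lesssim\eps^{-2}|\xi|^{-5}$. These cells then contribute
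$$O(h^8),\qquad O(h^6),\qquad O(h^4+h^6\eps^{-2})$$
to $\|e\|_0^2$, $|e|_1^2$ and $|e|_2^2$, respectively. For a cell that meets no corner square, the parametrization is uniformly regular on $\widetilde Q$ and $w_\eps=w$ on its image. By Lemma \ref{l:qi}(b) these cells contribute $O(h^{8-2m})$ to $|e|_m^2$. As $h^2\le h^3/\eps$, the lemma follows.
\end{proof}

\section{Main Theorems}

We first state the upper bounds for uniform refinement.

\begin{theorem}\label{t:main}
Assume (G1), (G2) and $\kappa=1$, and let $u\in H^4(\Omega)$.
\begin{enumerate}
\item There is $\phi\in V_h^-$ such that
\begin{equation}\label{main}
\|u-\phi\|_0+h\|u-\phi\|_1\le Ch^4\|u\|_4,\qquad \|u-\phi\|_2\le Ch^{3/2}\|u\|_4 .
\end{equation}
\item If $D^2u$ vanishes at all extraordinary vertices, there is $\phi\in V_h^-$ such that $\|u-\phi\|_2\le C_\theta h^{1+\theta}\|u\|_4$ for every $\theta<1$.
\end{enumerate}
The constants do not depend on $u$ or $h$. If $u$ belongs to $H_0^1(\Omega)$ or to $H_0^2(\Omega)$, then so does $\phi$.
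\end{theorem}

\begin{proof}
Choose functions $\psi_v\in C_c^\infty(\Omega)$ with disjoint supports and with $\psi_v=1$ near $v$. Let $P_v$ be the quadratic Taylor polynomial of $u$ at $v$, and write
$$u=U+w,\qquad U=\sum_v\psi_vP_v .$$
Then $\|U\|_{C^7}+\|w\|_4\lesssim\|u\|_4$, and $w$ vanishes at each $v$ together with its first and second derivatives. For (1) take $\eps=h^{3/2}$ and $\phi=\T U_\eps+\He w_\eps$, and combine Lemmas \ref{l:smooth} and \ref{l:flat}.

In case (2), $U$ is affine in a fixed neighborhood of each $v$. Hence $U-\T U$ vanishes in a fixed smaller neighborhood, and Lemma \ref{l:qi}(a) gives $\|U-\T U\|_2\lesssim h^2\|u\|_4$. Take $\phi=\T U+\He w_\eps$ with $\eps=h$ and apply Lemma \ref{l:flat}. In both cases the boundary conditions follow from Lemma \ref{l:member}.
\end{proof}

For smooth functions we also have bounds in $W^{1,q}$, and the optimal orders are recovered by grading.

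\begin{theorem}\label{t:smooth}
Assume (G1) and (G2), and let $\|u\|_{C^7(\overline\Omega)}\le1$.
\begin{enumerate}
\item If $\kappa=1$, there is $\phi\in V_h^-$ with $\|u-\phi\|_{0,\infty}\le Ch^4$ and
$$|u-\phi|_{1,q}\le C\begin{cases}h^3,&1\le q<3,\\ h^3|\log h|^{1/3},&q=3,\\ h^{2+3/q},&3<q\le\infty.\end{cases}$$
\item If $\kappa\ge3/2$, there are $\phi,\phi'\in V_h^-$ with
$$\|u-\phi\|_m\le Ch^{4-m}\quad(m=0,1,2),\qquad \|u-\phi'\|_{1,\infty}\le Ch^3 .$$
\end{enumerate}
Boundary conditions are preserved as in Theorem \ref{t:main}.
\end{theorem}

\begin{proof}
(1) Take $\phi=\T u_\eps$ with $\eps=h^2$. By \eqref{cut} and Lemma \ref{l:point}, only the gradient in the corner squares needs attention. Let $s\le t$ and $t\gtrsim h$. Then $\sigma+h\lesssim t$ and $\omega(s)\le\min\{\sigma,h\}$, so \eqref{p1} gives $|\nabla e|\lesssim h^3/(\sigma+h)$. This settles $q=\infty$. For finite $q$ the claim follows from
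$$\int_{\hk}\frac{\sigma t}{(\sigma+h)^{q}}\,ds\,dt\lesssim\int_0^2(y+h)^{2-q}\,dy ,$$
which is obtained by taking $y=\sigma$ and $t^2$ as new variables.

(2) The function $\phi$ is given by Lemma \ref{l:smooth}. Take $\phi'=\T u_\eps$ with $\eps=h^3\ge h^{2\kappa}$. Since $\omega(s)^3\le h^3s$, the right-hand side of \eqref{p1} is $O(h^3)$, and \eqref{cut} completes the proof.
\end{proof}

\begin{rem}\label{r:C2}
Some constructions, such as those in \cite{TSH,WL}, impose $C^2$ continuity across the edges that are far from the extraordinary vertices. By \eqref{trace}, $\T$ also preserves matching to order two across any edge where the geometry has it. Hence Theorem \ref{t:smooth} remains true under this additional constraint. By Lemma \ref{l:smooth}, so does \eqref{main} with $\|u\|_{C^7}$ in place of $\|u\|_4$.
\end{rem}

The next theorem shows that the exponents $3/2$ and $2+3/q$ cannot be improved, even if all continuity requirements are dropped.

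\begin{theorem}\label{t:lower}
Assume (G1) and (G2). Let $u\in C^2(\overline\Omega)$ satisfy $D^2u(v)\ne0$ at some extraordinary vertex $v$, and let $d=z_1\sim h^\kappa$. There is $c_u>0$ such that, for all sufficiently small $h$,
\begin{equation}\label{lower}
\inf_{\phi\in V_h^+}|u-\phi|_{m,q}\ge c_u\,d^{\,4-2m+3/q},\qquad m=1,2,\quad 1\le q\le\infty .
\end{equation}
In particular, for $\kappa=1$ the error in $H^2$ is at least $c_uh^{3/2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:dir} we can choose a patch at $v$ with $M=D^2u(v)(A_{20},A_{20})\ne0$. We work in the rectangle
$$R=[d/2,d]\times[\sqrt d/2,\sqrt d],$$
where $|F_s|\sim d$ and $J\sim d^{3/2}$. Fix $t\in[\sqrt d/2,\sqrt d]$ that is not a knot, and consider the fourth difference
$$\Lambda g=\sum_{j=0}^4(-1)^j\binom4j\,g\big(F(d/2+jd/8,\,t)\big).$$
It vanishes on $V_h^+$, values being taken from the cell with $s\le d$. In particular it vanishes on affine functions. Since it vanishes on constants, integration along the curve $s\mapsto F(s,t)$ gives the case $m=1$ of
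\begin{equation}\label{Lambda}
|\Lambda g|\lesssim d^{\,2m-1}\int_{d/2}^d|D^mg(F(s,t))|\,ds .
\end{equation}
For $m=2$, subtract from $g$ the linear function with gradient $\nabla g(F(d/2,t))$. On the curve, the gradient of the difference is bounded by a multiple of $d\int_{d/2}^d|D^2g|\,ds$. The case $m=1$ then gives \eqref{Lambda}.

Let $P$ be the quadratic Taylor polynomial of $u$ at $v$. By \eqref{Lambda} with $m=2$ and the continuity of $D^2u$, we have $\Lambda(u-P)=o(d^4)$. Next, $F(s,0)-v=s^2A_{20}+s^3A_{30}$ implies $\partial_s^4(P\circ F)(0,0)=12M$. Hence
$$\Lambda u=(d/8)^4\big(12M+o(1)\big),$$
uniformly in $t$ as $h\to0$. For $\phi\in V_h^+$ and $e=u-\phi$ we have $\Lambda e=\Lambda u$. By \eqref{Lambda}, the mean value of $|D^me|\circ F$ over $s\in[d/2,d]$ is therefore $\gtrsim|M|d^{4-2m}$. This holds for almost every $t$, so the mean value over $R$ has the same lower bound. Since $J\sim d^{3/2}$ on $R$ and $|F(R)|\sim d^3$, H\"older's inequality gives \eqref{lower}.
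\end{proof}

\begin{rem}
The proof uses only the cells along one edge at parametric distance about $\sqrt d$ from the vertex. Enriching the space in a fixed number of rings of cells around the vertex therefore does not improve the order. For graded knots, \eqref{lower} gives the lower bounds $h^{2\kappa}$ in $W^{1,\infty}$ and $h^{3\kappa/2}$ in $H^2$. So the condition $\kappa\ge3/2$ in Theorem \ref{t:smooth}(2) is necessary for the $W^{1,\infty}$ estimate. For the $H^2$ estimate alone, $\kappa\ge4/3$ is necessary, and we leave the range $4/3\le\kappa<3/2$ undecided.
\end{rem}

We close with two counterexamples, both with $\kappa=1$. They are valid on every geometry that satisfies (G1) and (G2) and has an extraordinary vertex.

\begin{cex}[$H^2$ conformity]
Let $K$ and $K'$ share an edge $s=0$ that starts at an extraordinary vertex, placed at $t=0$. Let $B(s)=s(1-s/h)_+^2$, and let $E$ be a $C^1$ cubic spline with $E(t)=t^3$ on $[0,h]$ and $E=0$ on $[2h,1]$. Define $\phi$ by
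$$f_K=B(s)E(t),\qquad f_{K'}=-c^{-1}B(s)E(t),$$
and by zero on the other patches. These functions match to order one. On the corner cells $a_{ij}=0$ for $j\le2$, so \eqref{D} holds and $\phi\in V_h$. In $K$ we have $p=0$, $b_{03}=0$ and $b_{13}=1$. Thus \eqref{crit} fails, and $V_h\not\subset H^2(\Omega)$. The energy of $\phi$ diverges only logarithmically, and a quadrature rule with nodes inside the cells assigns it a finite value.
\end{cex}

\begin{cex}[The clamped plate]
Let $X_h$ be any spaces with
$$V_h^-\subset X_h\subset V_{h/2}^+,$$
for instance $X_h=V_h$. The mesh size $h/2$ allows for split corner cells. Let $u\in H_0^2(\Omega)\cap H^4(\Omega)$ have $D^2u(v)\ne0$ at some extraordinary vertex, as does the smooth function $u=\psi_v|x-v|^2$. Put $g=\Delta^2u$, and let $u_h\in X_h\cap H_0^2(\Omega)$ be the Galerkin solution,
$$\int_\Omega\Delta u_h\,\Delta\phi=\int_\Omega g\,\phi\qquad\text{for all }\phi\in X_h\cap H_0^2(\Omega).$$
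C\'ea's lemma and Theorems \ref{t:main} and \ref{t:lower} give, with positive constants depending on $u$,
$$c_1h^{3/2}\le|u-u_h|_2\le c_2h^{3/2}.$$
Moreover, by Galerkin orthogonality,
$$\|g\|_0\,\|u-u_h\|_0\ge\int_\Omega\Delta u\,\Delta(u-u_h)=\|\Delta(u-u_h)\|_0^2=|u-u_h|_2^2\ge c_1^2h^3 .$$
Hence the order in $L^2$ is at most $3$, although $X_h\cap H_0^2(\Omega)$ approximates $u$ with order $4$ in that norm. For the Poisson problem, in contrast, C\'ea's lemma and \eqref{main} give the optimal energy error $O(h^3)$ in $X_h\cap H_0^1(\Omega)$ for every solution in $H^4(\Omega)\cap H_0^1(\Omega)$.
\end{cex}

\begin{thebibliography}{99}

\bibitem{AD} G. Acosta and R. G. Dur\'an, \emph{Error estimates for $Q_1$ isoparametric elements satisfying a weak angle condition}, SIAM J. Numer. Anal. 38 (2000), 1073--1088.

\bibitem{AM} G. Acosta and G. Monz\'on, \emph{The minimal angle condition for quadrilateral finite elements of arbitrary degree}, arXiv:1507.01061.

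\bibitem{Ar} G. Arden, \emph{Approximation properties of subdivision surfaces}, Ph.D. thesis, University of Washington, 2001.

\bibitem{BBCHS} Y. Bazilevs, L. Beir\~ao da Veiga, J. A. Cottrell, T. J. R. Hughes and G. Sangalli, \emph{Isogeometric analysis: approximation, stability and error estimates for $h$-refined meshes}, Math. Models Methods Appl. Sci. 16 (2006), 1031--1090.

\bibitem{BR} H. Bohl and U. Reif, \emph{Degenerate B\'ezier patches with continuous curvature}, Comput. Aided Geom. Design 14 (1997), 749--761.

\bibitem{dB} C. de Boor, \emph{A Practical Guide to Splines}, revised edition, Springer, New York, 2001.

\bibitem{dBF} C. de Boor and G. J. Fix, \emph{Spline approximation by quasiinterpolants}, J. Approx. Theory 8 (1973), 19--45.

\bibitem{C} H. Casquero, X. Wei, D. Toshniwal, A. Li, T. J. R. Hughes, J. Kiendl and Y. J. Zhang, \emph{Seamless integration of design and Kirchhoff--Love shell analysis using analysis-suitable unstructured T-splines}, Comput. Methods Appl. Mech. Engrg. 360 (2020), 112765.

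\bibitem{CST} A. Collin, G. Sangalli and T. Takacs, \emph{Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces}, Comput. Aided Geom. Design 47 (2016), 93--113.

\bibitem{HTT} F. Hasanova, S. Takacs and T. Takacs, \emph{Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations}, arXiv:2605.13270.

\bibitem{NP} T. Nguyen and J. Peters, \emph{Refinable $C^1$ spline elements for irregular quad layout}, Comput. Aided Geom. Design 43 (2016), 123--130.

\bibitem{R} U. Reif, \emph{A refineable space of smooth spline surfaces of arbitrary topological genus}, J. Approx. Theory 90 (1997), 174--199.

\bibitem{T1} T. Takacs, \emph{Approximation properties of isogeometric function spaces on singularly parameterized domains}, arXiv:1507.08095.

\bibitem{T2} T. Takacs, \emph{Approximation properties over self-similar meshes of curved finite elements and applications to subdivision based isogeometric analysis}, arXiv:2307.10403.

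\bibitem{TJ} T. Takacs and B. J\"uttler, \emph{$H^2$ regularity properties of singular parameterizations in isogeometric analysis}, Graphical Models 74 (2012), 361--372.

\bibitem{TT} T. Takacs and D. Toshniwal, \emph{Almost-$C^1$ splines: biquadratic splines on unstructured quadrilateral meshes and their application to fourth order problems}, arXiv:2201.11491.

\bibitem{TSH} D. Toshniwal, H. Speleers and T. J. R. Hughes, \emph{Smooth cubic spline spaces on unstructured quadrilateral meshes with particular emphasis on extraordinary points: geometric design and isogeometric analysis considerations}, Comput. Methods Appl. Mech. Engrg. 327 (2017), 411--458.

\bibitem{W} X. Wei, \emph{THU-splines: highly localized refinement on smooth unstructured splines}, arXiv:2104.00090.

\bibitem{WL} X. Wei, X. Li, K. Qian, T. J. R. Hughes, Y. J. Zhang and H. Casquero, \emph{Analysis-suitable unstructured T-splines: multiple extraordinary points per face}, arXiv:2103.05726.

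\end{thebibliography}

\end{document}
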